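\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\def\eps{\varepsilon}
\def\LL{\mathcal{L}}
\def\DD{\mathcal{D}}
\def\UU{\mathcal{U}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\e{\mathrm{e}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{The sharp constant in Ruzsa's theorem on solution-free sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruzsa proved that, for every homogeneous linear equation in $k$ variables which is not translation-invariant, $[n]$ has a solution-free subset whose density is bounded below in terms of $k$ alone. We determine the best possible bound exactly for all sufficiently large $k$: it is $(k-1)^{-(k-1)}$. Modulo a large prime the answer is $k^{-k}$, and this is the density of the largest solution-free set for almost every equation. The proofs combine a symmetrisation argument with Kneser's inequality and an extremal result on down-sets.
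\end{abstract}
\maketitle

\section{Introduction}
Write $[n]:=\{1,\dots,n\}$, and let $\LL$ be the equation
\begin{equation}\label{eq}
a_1x_1+\dots+a_kx_k=0,
\end{equation}
where $a_1,\dots,a_k$ are non-zero integers. Throughout, $s:=a_1+\dots+a_k$. We call $\LL$ \emph{non-invariant} if $s\neq0$. For such $\LL$, a set $A$ is \emph{$\LL$-free}, or \emph{solution-free}, if (\ref{eq}) has no solution with all $x_j\in A$. Let $\mu_\LL(n)$ be the largest size of an $\LL$-free subset of $[n]$, and let $f(n,\LL)$ be the number of such subsets.

Finding $\mu_\LL(n)$ is the basic problem of the subject. It also governs the counting problem, since Green~\cite{Gr} showed that $f(n,\LL)=2^{\mu_\LL(n)+o(n)}$ when $k\ge3$. The value of $\mu_\LL(n)$ is known for a number of special families. For example, Hancock and Treglown~\cite{HT1} found it for $px+qy=z$ and for related equations in more variables; see also~\cite{BHKLS,HT2,He}. In those results the extremal sets are built from intervals and residue classes. Here we consider all equations in $k$ variables at once, and ask how small the largest solution-free set can be.

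\subsection{Solution-free sets of integers}
The general theory goes back to Ruzsa~\cite{R1,R2}. If $s=0$, then every subset of $[n]$ of fixed positive density contains non-trivial solutions once $n$ is large. If $s\ne0$, then $\mu_\LL(n)=\Omega(n)$, and the implied constant can be taken to be independent of the coefficients. Set
$$d_k:=\inf_{\LL}\ \liminf_{n\to\infty}\frac{\mu_\LL(n)}{n},$$
where $\LL$ runs over the non-invariant equations (\ref{eq}) in $k$ variables. Ruzsa~\cite{R2} proved that $d_k\geq(2k)^{-k}$. Schoen~\cite{Sch} studied the problem modulo a prime and showed that the corresponding constant tends to zero almost exponentially in $k$. As far as we know, no super-exponentially small upper bound was available in either setting. Our main result gives the exact value of $d_k$ for large $k$.

\begin{thm}\label{main}
There is a $k_0$ such that $d_k=(k-1)^{-(k-1)}$ for all $k\geq k_0$. More precisely:
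\begin{enumerate}[(i)]
\item every non-invariant $\LL$ in $k$ variables satisfies $\mu_\LL(n)\geq (k-1)^{-(k-1)}n-o(n)$;
\item for every $\eps>0$ there is a non-invariant $\LL$ in $k$ variables such that $\mu_\LL(n)\leq((k-1)^{-(k-1)}+\eps)n$ for all sufficiently large $n$.
\end{enumerate}
\end{thm}

By Green's theorem, this also tells us how few solution-free sets an equation can have.

\begin{cor}
For $k\ge k_0$, the infimum of $\liminf_{n}\frac1n\log_2f(n,\LL)$ over all non-invariant $\LL$ in $k$ variables is $(k-1)^{-(k-1)}$.
\end{cor}

\subsection{Solution-free sets modulo a prime}
For a prime $p$ and $a\in\F_p^k$, let $\mu_a(\F_p)$ be the largest size of a subset of $\F_p$ containing no solution to (\ref{eq}). In this setting a typical equation is already extremal.

\begin{thm}\label{modular}
Fix $k\geq k_0$ and $\eps>0$.
\begin{enumerate}[(i)]
\item If $s\neq0$ in $\F_p$, then $\mu_a(\F_p)\geq k^{-k}p-O_k(1)$.
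\item There is a non-zero polynomial $F\in\Z[X_1,\dots,X_k]$, depending only on $k$ and $\eps$, such that $\mu_a(\F_p)\leq(k^{-k}+\eps)p$ whenever $F(a)\neq0$ in $\F_p$.
\end{enumerate}
In particular, $|\mu_a(\F_p)/p-k^{-k}|\le\eps$ for all but $O_{k,\eps}(p^{k-1})$ vectors $a\in\F_p^k$.
\end{thm}

\subsection{The method}
Our solution-free sets are obtained by choosing one frequency $\theta$ and confining each of $a_1\theta x,\dots,a_k\theta x$ to a short arc. Over the integers one can work modulo a coefficient, so that one of these conditions costs nothing. This accounts for the difference between the two theorems.

For the upper bounds we must show that nothing is gained by using more frequencies. A regularity argument leads to a system of equations in a compact connected group, with one equation for each frequency. We have no useful bound on the number of equations. However, for suitably generic coefficients the system is triangular, and symmetrisation then turns its solubility into a question about down-sets in a cube. We answer that question with a bound which does not depend on the dimension.

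The regularity step is a variant of Green's proof of his removal lemma~\cite{Gr}. Symmetrisation and compression are standard tools for sumsets (see, e.g.,~\cite{BL}). Treating a generic coefficient as a shift of monomials is familiar from work on transcendental dilates~\cite{CL,KL}.

Section~\ref{tools} contains the tools we quote and the regularity step. The lower bounds are proved in Section~\ref{lower}. Section~\ref{tri} deals with down-sets and triangular systems, and the upper bounds are deduced in Section~\ref{upper}.

\section{Sumsets, sieves and regularity}\label{tools}
We write $\T:=\mathbb R/\Z$ and $\e(t):=\exp(2\pi it)$, and $\|\cdot\|$ denotes the sup-distance to $0$ in $\T^d$. Logarithms are natural unless a base is shown. Compact groups carry their Haar probability measure.

\subsection{Quoted results}
The first result is Kneser's inequality.

\begin{thm}[\cite{Kn}]\label{kneser}
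Non-empty compact subsets $S,S'$ of a compact connected abelian group with Haar measure $m$ satisfy $m(S+S')\geq\min\{1,m(S)+m(S')\}$. Consequently, if the measures of finitely many non-empty compact sets sum to at least $1$, then their sumset is the whole group.
\end{thm}

The next is Ekedahl's sieve~\cite{Ek}, in the form given in~\cite[Lemma 21]{PS}.

\begin{thm}\label{sieve}
Let $f,g\in\Z[X_1,\dots,X_d]$ be coprime over $\Q$. The upper density of the set of $a\in\Z^d$ for which $f(a)$ and $g(a)$ have a common prime factor larger than $R$ tends to $0$ as $R\to\infty$.
\end{thm}

We also use the abelian case of the arithmetic regularity lemma~\cite{GT}; see~\cite{Eb}.

\begin{thm}\label{reg}
Let $\eta>0$, let $\mathcal F:\mathbb N\to(0,\infty)$ and let $A\subseteq[n]$. For some $M_1=O_{\eta,\mathcal F}(1)$ we can write $1_A=g+g'+g''$ on $[n]$, where $g$ and $g+g'$ take values in $[0,1]$ and:
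\begin{enumerate}[(i)]
\item $g(x)=G(\alpha x)$, where $\alpha\in\T^d$, $d\leq M_1$ and $G$ is $M_1$-Lipschitz;
\item $\sum_x|g'(x)|\leq\eta n$;
\item $|\sum_xg''(x)\e(tx)|\leq n/\mathcal F(M_1)$ for all $t\in\T$.
\end{enumerate}
\end{thm}

\subsection{A removal lemma}
We need a removal lemma which is uniform in the coefficients. Let $P\geq n$ be a prime. We call $(a,n,P)$ \emph{$C$-spread} if, for all $i\neq j$, the congruence $a_ix\equiv a_jy \pmod P$ has at most $Cn^2/P$ integer solutions with $|x|,|y|\leq n$.

\begin{lemma}\label{removal}
Given $k\geq6$, $C\geq1$ and $0<\eps<1$, there is an integer $M$ with the following property. Suppose that $(a,n,P)$ is $C$-spread, $n\geq M$, and $A\subseteq[n]$ has no solution to (\ref{eq}) modulo $P$. Then there are $A'\subseteq[n]$ with $|A'|\geq|A|-\eps n$ and $\theta_1,\dots,\theta_M\in\F_P$ such that
$$\max_{l\le M}\|\theta_l(a_1x_1+\dots+a_kx_k)/P\|>1/M\qquad\text{for all }x_1,\dots,x_k\in A'.$$
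\end{lemma}

\begin{proof}
Put $c:=(\eps/4)^k$ and $\eta:=(c/2k)^2$. Apply Theorem~\ref{reg}, with $\mathcal F$ specified below, and extend all functions by zero. By the pigeonhole principle, the set
$$B:=\{h\in\Z:|h|\leq\eta n/2,\ \|\alpha h\|\leq\eta/(2M_1)\}$$
has size at least $\beta n$, where $\beta=\beta(\eta,M_1)\in(0,1)$. We take $\mathcal F(M_1):=8kC/(c\beta^k)$. Let $w(h):=|B\cap(B+h)|/|B|$.

For functions $f_j:\Z\to[-1,1]$ supported on $[-\eta n,\eta n]$, write $\hat f_j(\xi):=\frac1n\sum_hf_j(h)\e(\xi h/P)$ and
$$\Lambda_b(f_1,\dots,f_k):=\frac P{n^k}\sum_{\sum a_jh_j\equiv b}\ \prod_jf_j(h_j)=\sum_{\theta\in\F_P}\e(-\theta b/P)\prod_j\hat f_j(a_j\theta).$$
Since $(a,n,P)$ is $C$-spread, $\sum_\theta|\hat f_i(a_i\theta)\hat f_j(a_j\theta)|^2\leq C$ for $i\neq j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{four}
\sum_\theta\prod_{j\in J}|\hat f_j(a_j\theta)|\leq C\qquad\text{whenever }|J|=4.
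\end{equation}
In particular $|\Lambda_b(f_1,\dots,f_k)|\leq C\min_j\|\hat f_j\|_\infty$. As $\hat w\geq0$, we also have $\lambda:=\Lambda_0(w,\dots,w)\geq\beta^k$.

Define $\rho$ by $12(k+1)C\rho=c\beta^k/8$. Let $\Theta$ be the set of $\theta$ such that $\hat w(a_j\theta)\geq\rho$ for at least two indices $j$. Then $|\Theta|\leq k^2C\rho^{-4}$. Suppose that $\|\theta b/P\|\leq\rho$ for all $\theta\in\Theta$, and that at least five of the $f_j$ equal $w$. Then
\begin{equation}\label{shift}
|\Lambda_b(f_1,\dots,f_k)-\Lambda_0(f_1,\dots,f_k)|\leq12C\rho.
\end{equation}
Indeed, by (\ref{four}) the terms with $\theta\in\Theta$ contribute at most $2\pi C\rho$. For every other $\theta$, one of the first two of the five factors is less than $\rho$, so these terms contribute at most $4C\rho$.

Let $E_j(x)$ be the value of $\Lambda_0$ when its $j$th argument is $h\mapsto w(h)|g'(x+h)|$ and its other arguments are $w$. Then $\sum_xE_j(x)\leq\lambda\eta n$. Let $A'$ consist of the $x\in[1+\eta n,n-\eta n]$ with $g(x)\geq\eps/2$ and $E_j(x)\leq\sqrt\eta\,\lambda$ for all $j$. For large $n$,
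$$|A'|\geq\sum_xg(x)-(\eps/2+2\eta+k\sqrt\eta)n-2\geq|A|-\eps n.$$

Now let $x_1,\dots,x_k\in A'$ and $b:=-\sum a_jx_j$, and suppose that $\|\theta b/P\|\leq\rho$ for all $\theta\in\Theta$. Take $f_j(h):=w(h)1_A(x_j+h)$. The function $w$ is an average of characters of $\Z$, since it is positive definite and $w(0)=1$. So replacing $1_A$ by $g+g'$ in every $f_j$ changes $\Lambda_b$ by at most $kC/\mathcal F(M_1)=c\beta^k/8$. If all $h_j$ lie in the support of $w$, then $g(x_j+h_j)\geq\eps/4$ for each $j$, and hence
$$\prod_j(g+g')(x_j+h_j)\geq c-\sum_j|g'(x_j+h_j)|.$$
Using (\ref{shift}) $k+1$ times, we obtain
$$\Lambda_b(f_1,\dots,f_k)\geq c\lambda-k\sqrt\eta\,\lambda-c\beta^k/4>0.$$
Thus $A$ contains a solution $(x_j+h_j)_j$ modulo $P$, a contradiction. Both $|\Theta|$ and $1/\rho$ are bounded in terms of $k,C,\eps$, so the lemma follows.
\end{proof}

\section{Constructing solution-free sets}\label{lower}
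Our constructions use the following observation.

\begin{fact}\label{avg}
Let $Z$ be $\T$ or a finite cyclic group, let $\theta\in Z$ and $J\subseteq[k]$, and let $S_j\subseteq Z$ be an interval for each $j\in J$. Choose $(y_j)_{j\in J}\in Z^J$ uniformly subject to $\sum y_j=0$, and put
$$A:=\{x\in[n]:a_jx\theta+y_j\in S_j\text{ for all }j\in J\}.$$
Then $\sum_{j\in J}a_jx_j\theta\in\sum_{j\in J}S_j$ whenever all $x_j\in A$. Further, $\PP(x\in A)$ is the value of the convolution of the functions $1_{S_j}$ at the point $x\theta\sum_{j\in J}a_j$. \qed
\end{fact}

\begin{proof}[Proof of Theorem~\ref{modular}(i)]
We may assume that $p>k$. Take $Z=\F_p$, $n=p$, $\theta=1$ and $J=[k]$. Let the $S_j$ have size $\lfloor p/k\rfloor$, and place them so that their sumset misses $0$. Then $A$ is solution-free. Since $s\ne0$, its expected density is $(\lfloor p/k\rfloor/p)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
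Let $r:=k-1$ be large. We may assume that $s>0$ and $\gcd(a_1,\dots,a_k)=1$.

\smallskip\noindent
{\bf Case 1:} $\max_j|a_j|\leq sr^r/k$. Let $s^+$ be the sum of the positive coefficients. If all $x_j$ lie in $((1-s/s^+)n,n]$, then $\sum a_jx_j>0$. This interval has density $s/s^+\geq r^{-r}$.

\smallskip\noindent
{\bf Case 2:} $|a_i|\leq\gamma s$ for some $i$, where $\gamma:=1/(10r)$. Apply Fact~\ref{avg} with
$$Z=\T,\qquad J=[k]\setminus\{i\},\qquad\theta=\frac3{4(s-a_i)n},\qquad S_j=\Big(\frac\gamma r,\frac{1-\gamma}r\Big).$$
Since $|a_ix\theta|\leq\gamma$ on $[n]$ and $\sum S_j=(\gamma,1-\gamma)$, the set $A$ is $\LL$-free. Let $Y$ be the sum of $r$ independent uniform elements of $S_j$. It has mean $1/2$ and variance at most $1/(12r)$. By Chebyshev's inequality,
$$\lim_{n\to\infty}\frac{\EE|A|}n=\frac43\Big(\frac{1-2\gamma}r\Big)^r\,\PP(Y\leq3/4)\geq\frac43\cdot\frac45\Big(1-\frac4{3r}\Big)r^{-r}\geq r^{-r}.$$

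\smallskip\noindent
{\bf Case 3:} Neither of the above holds. Write $|a_j|/s=q_j/s_j$ in lowest terms, and choose $i$ so that $q:=q_i$ is largest. Then $q>r^r/k$, and $s_j<10rq$ for all $j$. Every prime factor of $s$ fails to divide at least two of the coefficients, so $s^2$ divides $s_1\cdots s_k$. Hence $N:=|a_i|$ satisfies
$$q\leq N\leq qs\leq q(10rq)^{k/2}\leq q^{k/2+2}.$$

Apply Fact~\ref{avg} with $Z=\Z/N\Z$, $J=[k]\setminus\{i\}$ and $\theta=1$. Let the sizes $n_j$ of the $S_j$ be as equal as possible subject to $\sum n_j=N+r-2$, and place the intervals so that their sumset is $Z\setminus\{0\}$. Then $A$ is $\LL$-free and has period $N$. The multiples of $s$ form the subgroup of $Z$ of order $q$. So the expected density of $A$ in a period is $\sum_t\prod_j\widehat{1_{S_j}}(t)$, where $t$ runs over the multiples of $q$ in $(-N/2,N/2]$ and the Fourier coefficients are taken in $Z$.

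As $|\widehat{1_{S_j}}(t)|\leq1/(2|t|)$, the terms with $t\neq0$ total at most $q^{-r}$ in absolute value. Each $n_j$ is within $1$ of the mean of the $n_j$, and $N\ge r^4$. Using $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, the term $t=0$ is therefore
$$\prod_j\frac{n_j}N\geq r^{-r}\Big(1+\frac{r-2}N\Big)^r\Big(1-\frac{r^3}{N^2}\Big)\geq r^{-r}\Big(1+\frac1N\Big).$$
Finally $r^rN\leq kq^{k/2+3}\leq q^r$, so the expected density is at least $r^{-r}$.
\end{proof}

\section{Down-sets and triangular systems}\label{tri}
In this section $r$ is larger than a suitable absolute constant, $k\in\{r,r+1\}$ and $\delta:=r^{-0.99}$.

An \emph{$r$-scheme} on $[D]$ is a finite sequence of injections $u_i:J_i\to[D]$, where $J_i\subseteq[k]$ and $|J_i|=r$, such that for $i\neq i'$:
\begin{enumerate}[(S1)]
\item $u_i(j)\neq u_{i'}(j)$ for all $j\in J_i\cap J_{i'}$;
\item the images of $u_i$ and $u_{i'}$ have at most one common element.
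\end{enumerate}
A set $\DD\subseteq[0,1]^D$ is a \emph{down-set} if decreasing a coordinate of a point of $\DD$ gives another point of $\DD$.

\subsection{An extremal result on down-sets}
The constants in our upper bounds come from the next result. It is best possible, as one sees by confining the $r$ coordinates in the image of $u_1$ to an interval slightly shorter than $[0,1/r]$.

\begin{prop}\label{down}
Fix an $r$-scheme on $[D]$, and let $\DD\subseteq[0,1]^D$ be a compact down-set with $\vol(\DD)\geq r^{-r}$. Then there are $m^1,\dots,m^k\in\DD$ such that
\begin{equation}\label{cover}
\sum_{j\in J_i}m^j_{u_i(j)}\geq1\qquad\text{for all }i.
\end{equation}
\end{prop}

It will turn out that at most one of the inequalities (\ref{cover}) is hard to satisfy. The following lemma takes care of the others, however many there are.

\begin{lemma}\label{couple}
Fix an $r$-scheme on $[D]$ and a set $I\subseteq[k]$. For $j\in I$, let $X^j$ be uniform on a set $\DD_j\subseteq[0,1]^D$ of volume at least $r^{-2r}$. Suppose that
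$$\sum_{j\in I\cap J_i}\PP\big(X^j_{u_i(j)}\geq\delta\big)\geq r/50\qquad\text{for all }i.$$
Then there are $m^j\in\DD_j$ such that $\sum_{j\in I\cap J_i}m^j_{u_i(j)}\geq1$ for all $i$.
\end{lemma}

\begin{proof}
For $j\in I\cap J_i$, let $Y_i^j$ be the indicator of the event $X^j_{u_i(j)}\geq\delta$. Let $\pi_i^j$ be the conditional probability that $Y_i^j=1$ given the $Y_{i'}^j$ with $i'<i$. Under Lebesgue measure on the cube, (S1) shows that for fixed $j$ these indicators would be independent, with mean $1-\delta$. The relative entropy of their actual law with respect to this product law is at most $2r\log r$. If $\pi_i^j\leq1/2$, then the conditional relative entropy of $Y^j_i$ is at least $\frac12\log(1/\delta)-\log2\geq1$. So the chain rule gives
\begin{equation}\label{chain}
\sum_{i:\,j\in J_i}\PP(\pi_i^j\leq1/2)\leq2r\log r\qquad\text{for each }j\in I.
\end{equation}

Split $I$ into groups of size $N:=\lceil200/\delta\rceil$, leaving fewer than $N$ indices over. We couple the sequences $(Y_i^j)_i$, treating different groups independently. Within a group $\Gamma$ we proceed in increasing order of $i$. At step $i$, lay half-open intervals of lengths $\pi_i^j$, for $j\in\Gamma\cap J_i$, end to end on the real line. Take a new uniformly random translate of $\Z$, and set $Y_i^j=1$ exactly when it meets the $j$th interval. Each sequence then has the correct law, and
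$$\sum_{j\in\Gamma\cap J_i}Y_i^j\geq\sum_{j\in\Gamma\cap J_i}\pi_i^j-1.$$
Say that $\Gamma$ \emph{fails at $i$} if $\sum_{j\in\Gamma\cap J_i}\pi_i^j<N/100$, and let $q_\Gamma(i)$ be the probability of this. If $\Gamma$ does not fail at $i$, then at least $1/\delta$ of the $Y_i^j$ equal $1$.

If $\Gamma$ fails at $i$, then $\pi_i^j\leq1/2$ for at least $N/2$ indices $j\in\Gamma\cap J_i$. So (\ref{chain}) implies that $\sum_iq_\Gamma(i)\leq4r\log r$. On the other hand,
$$\sum_{j\in\Gamma\cap J_i}\EE\pi_i^j\leq N/100+N(1-q_\Gamma(i)).$$
Summing over the groups and using the hypothesis,
$$\sum_\Gamma(1-q_\Gamma(i))\geq\frac{r/50-N-k/100}N\geq\frac r{200N}.$$
We use the first of these estimates for one fixed group and the second for the remaining groups. The probability that, for some $i$, every group fails at $i$ is then at most
$$\sum_i\prod_\Gamma q_\Gamma(i)\leq4r\log r\cdot\exp\Big(1-\frac r{200N}\Big)<1,$$
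since $r/N$ has order $r^{0.01}$. Fix an outcome of positive probability in which this does not happen. For each $j$ belonging to a group, choose $m^j\in\DD_j$ producing the sequence $(Y_i^j)_i$. Choose the remaining $m^j$ arbitrarily.
\end{proof}

The exceptional inequality may have no room to spare, so it needs an estimate with no error term. We write $\Ent$ for differential entropy.

\begin{lemma}\label{quantile}
Let $X$ be uniform on a compact down-set $\DD\subseteq[0,1]^D$ of positive volume, and let $u\in[D]$. For $x\in\DD$, let $T(x)$ be the largest value to which $x_u$ can be raised without leaving $\DD$. Let $h:=\max_\DD T$, and choose $t$ with $\PP(T(X)\geq t)\geq1/10\geq\PP(T(X)>t)$. Then $\Ent(X_u)\leq\frac12\log(th)$.
\end{lemma}

\begin{proof}
We have $0<t\le h$. Put $L:=\log(h/t)$. Given the other coordinates, $X_u$ is uniform on $[0,T(X)]$. Therefore
$$\PP(X_u>t)\leq\tfrac1{10}(1-t/h)\leq\tfrac1{10}\min\{1,L\}.$$
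Let $\psi(y):=1$ on $[0,t]$ and $\psi(y):=t/(10y)$ on $(t,h]$, so that $\int\psi=t(1+L/10)$. By Gibbs' inequality,
\begin{align*}
\Ent(X_u)&\leq\log\int\psi-\EE\log\psi(X_u)\leq\log t+\frac L{10}+\PP(X_u>t)(L+\log10)\\
&\leq\log t+\frac{2+\log10}{10}L\leq\log t+\frac L2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{down}]
Let $X$ be uniform on $\DD$. Entropy is subadditive and $\Ent(X_u)\leq0$ for all $u$, so
\begin{equation}\label{sub}
-r\log r\leq\log\vol(\DD)\leq\sum_{u\in U}\Ent(X_u)\qquad\text{for every }U\subseteq[D].
\end{equation}
Put $p_i:=\sum_{j\in J_i}\PP(X_{u_i(j)}<\delta)$. We have $\Ent(X_u)\leq\log2+\PP(X_u<\delta)\log\delta$. Taking $U$ to be the union of the images of $u_i$ and $u_{i'}$, and using (S2), we obtain
\begin{equation}\label{two}
p_i+p_{i'}\leq1+\frac{r\log r+2r\log2}{0.99\log r}\leq1.02r\qquad\text{for }i\neq i'.
\end{equation}
If $p_i\leq0.98r$ for all $i$, then we are done by Lemma~\ref{couple} with $I=[k]$ and $\DD_j=\DD$.

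So suppose that $p_{i_0}>0.98r$. By (\ref{two}), $p_i\leq0.04r$ for all $i\neq i_0$. For $j\in J_{i_0}$, let $T_j,h_j,t_j$ be as in Lemma~\ref{quantile} for the coordinate $u_{i_0}(j)$. That lemma and (\ref{sub}) give $\prod_jt_jh_j\geq r^{-2r}$. Split $J_{i_0}$ into two parts $I$ and $I'$, each of size at least $(r-1)/2$. Interchanging them if necessary, we have $\prod_{j\in I}t_j\prod_{j\in I'}h_j\geq r^{-r}$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{amgm}
\sum_{j\in I}t_j+\sum_{j\in I'}h_j\geq1.
\end{equation}

For $j\in I$, let $X^j$ be uniform on $\DD_j:=\{x\in\DD:T_j(x)\geq t_j\}$. This set has at least a tenth of the volume of $\DD$. Hence, for $i\neq i_0$,
$$\sum_{j\in I\cap J_i}\PP\big(X^j_{u_i(j)}\geq\delta\big)\geq|I|-1-10p_i\geq r/50.$$
Apply Lemma~\ref{couple} to the scheme with $u_{i_0}$ deleted. We obtain points $m^j\in\DD_j$, for $j\in I$, which already ensure (\ref{cover}) for all $i\neq i_0$. Raise coordinate $u_{i_0}(j)$ of each such $m^j$ to $T_j(m^j)\geq t_j$. For $j\in I'$, choose $m^j\in\DD$ with $m^j_{u_{i_0}(j)}=h_j$, and choose any remaining $m^j$ arbitrarily. By (\ref{amgm}), the inequality (\ref{cover}) now holds for $i_0$ too.
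\end{proof}

\subsection{Solving triangular systems}
Let $\Sigma:=\operatorname{Hom}(\Q,\T)$ be the dual of the discrete group $\Q$. It is compact, connected and metrisable. Each non-zero rational acts on it as a measure-preserving automorphism.

The \emph{height} $\hgt(\ell)$ of $\ell\in\Q^D$ is the position of its last non-zero entry, with $\hgt(0):=0$. A finite array of vectors $\ell_{ij}\in\Q^D$, where $j\in[k]$, is \emph{$r$-triangular} if there is an $r$-scheme such that, whenever $j\in J_i$,
$$\hgt(\ell_{ij})=u_i(j)\qquad\text{and}\qquad\hgt(\ell_{i'j})<u_i(j)\ \text{ for all }i'<i.$$

\begin{prop}\label{solve}
Let $(\ell_{ij})$ be $r$-triangular, and let $S\subseteq\Sigma^D$ be a compact set of measure at least $r^{-r}$. For any $b_i\in\Sigma$ there are $z^1,\dots,z^k\in S$ such that $\sum_{j=1}^k\ell_{ij}\cdot z^j=b_i$ for all $i$.
\end{prop}

\begin{proof}
We define sets $S_u\subseteq\Sigma^u\times[0,1]^{D-u}$, starting with $S_D:=S$. The set $S_{u-1}$ consists of the points $(z_1,\dots,z_{u-1},m_u,\dots,m_D)$ for which the fibre
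$$\{z\in\Sigma:(z_1,\dots,z_{u-1},z,m_{u+1},\dots,m_D)\in S_u\}$$
is non-empty and has measure at least $m_u$. The measure of the fibres of a compact set is upper semicontinuous, so each $S_u$ is compact. By Fubini's theorem they all have the same measure. Each is closed under decreasing its real coordinates. Thus $\DD:=S_0$ satisfies the hypotheses of Proposition~\ref{down}. Let $m^1,\dots,m^k\in\DD$ satisfy (\ref{cover}).

Call $(z_1,\dots,z_u)$ \emph{$j$-admissible} if $(z_1,\dots,z_u,m^j_{u+1},\dots,m^j_D)\in S_u$. The empty sequence is $j$-admissible, and $j$-admissible sequences of length $D$ lie in $S$. The ways of extending a $j$-admissible sequence of length $u-1$ to one of length $u$ form a non-empty compact subset of $\Sigma$ of measure at least $m^j_u$.

We solve the equations in order. After step $i$, the sequence $z^j$ will be $j$-admissible of length $\max_{i'\leq i}\hgt(\ell_{i'j})$. At step $i$, for $j\notin J_i$ we extend $z^j$ admissibly to this length in any way. For $j\in J_i$, the current length of $z^j$ is less than $u_i(j)$, and we extend it admissibly to length $u_i(j)-1$. As its next entry runs over the admissible choices, $\ell_{ij}\cdot z^j$ runs over a non-empty compact set of measure at least $m^j_{u_i(j)}$. By (\ref{cover}) and Theorem~\ref{kneser}, the sum of these $r$ sets is $\Sigma$. So we can choose the entries to satisfy the $i$th equation. At the end, extend every $z^j$ admissibly to length $D$.
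\end{proof}

Let $\phi_1,\dots,\phi_k:V\to W$ be linear maps between finite-dimensional $\Q$-spaces. We call them \emph{$r$-triangular} if, for some ordered basis $(v_i)$ of $V$ and some ordered basis of $W$, the coordinate vectors $\ell_{ij}$ of the $\phi_j(v_i)$ form an $r$-triangular array.

\begin{lemma}\label{monomial}
The maps $\phi_j$ are $r$-triangular in each of the following situations.
\begin{enumerate}[(i)]
\item For some $J\subseteq[k]$ of size $r$, the spaces $V$ and $W$ lie in a torsion-free module over $\Q[X_j:j\in J]$, and $\phi_j$ is multiplication by $X_j$ for each $j\in J$.
\item There are subspaces $V'$ and $W'$ with $\phi_j(V')\subseteq W'$ for all $j$, such that the induced maps $V'\to W'$ and the induced maps $V/V'\to W/W'$ are both $r$-triangular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The submodule generated by $V$ and $W$ is finitely generated and torsion-free, so it embeds in a free module. Fix a monomial order on the latter. Choose bases of $V$ and $W$ whose leading monomials are strictly increasing, and put $J_i:=J$. If $v_i$ has leading monomial $\mathbf m_i$ and $j\in J$, then the height of $\phi_j(v_i)$ is the position of the basis vector of $W$ with leading monomial $X_j\mathbf m_i$. This increases strictly with $i$ and is different for different $j$. For $i\neq i'$, at most one pair $(j,j')$ satisfies $X_j\mathbf m_i=X_{j'}\mathbf m_{i'}$, which gives (S2).

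(ii) List the bases of $V'$ and $W'$ first, and then lifts of the bases of the quotients. The two schemes use disjoint sets of positions, so together they form the required scheme.
\end{proof}

\section{The size of the largest solution-free set}\label{upper}
We keep the assumptions on $r$ and $k$ from Section~\ref{tri}.

\subsection{Passing to a limit}
Consider a sequence of $C$-spread triples $(a,n,P)$, with $C$ fixed and $n\to\infty$. We suppress the index of the sequence. Fix a non-principal ultrafilter $\UU$ on the indices, and let $K$ be the ultraproduct of the fields $\F_P$. This is a field of characteristic zero, and $a_1,\dots,a_k,s$ define elements of it. Subspaces of $K$ are always taken over $\Q$. For a sequence of sets $B\subseteq[n]$ and for $\xi\in K$, put
$$\Phi_B(\xi):=\lim_\UU\frac1n\sum_{x\in B}\e(\xi x/P).$$

\begin{prop}\label{limit}
Let $V_0$ and $W_0$ be subspaces of $K$, with $V_0$ finite-dimensional and $a_jV_0\subseteq W_0$ for all $j$. Suppose that:
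\begin{enumerate}[(a)]
\item $\Phi_{[n]}(\xi)=0$ for all $\xi\notin W_0$, and $\Phi_{[n]}(s\theta)=1$ for all $\theta\in V_0$;
\item if $V\supseteq V_0$ is finite-dimensional and $W:=\sum_ja_jV$, then the maps $V/V_0\to W/(W\cap W_0)$ given by multiplication by $a_1,\dots,a_k$ are $r$-triangular.
\end{enumerate}
Then $\lim_\UU|A|/n\leq r^{-r}$ for every sequence of sets $A\subseteq[n]$ having no solution to (\ref{eq}) modulo $P$.
\end{prop}

\begin{proof}
Suppose not. Lemma~\ref{removal} then gives a constant $M$, sets $A'$ with $\lim_\UU|A'|/n\geq r^{-r}$, and elements $\theta_1,\dots,\theta_M\in K$. Let $V$ be spanned by $V_0$ and the $\theta_l$, and let $W:=\sum_ja_jV$.

The functions $\Phi_{A'}$ and $\Phi_{[n]\setminus A'}$ are positive definite on the discrete group $W$. By Bochner's theorem, $\Phi_{A'}$ and $\Phi_{[n]}$ are the Fourier transforms of measures $\nu'\leq\nu$ on $\operatorname{Hom}(W,\T)$, where $\nu$ is a probability measure. The support $S$ of $\nu'$ is compact, and $\nu(S)\geq r^{-r}$. By (a), $\nu$ is invariant under the annihilator of $W\cap W_0$. So some coset of this annihilator meets $S$ in a set of relative measure at least $r^{-r}$. The coset consists of all extensions to $W$ of some $\omega_0:W\cap W_0\to\T$. Since it meets the support of $\nu$, (a) also shows that $\omega_0(s\theta)=0$ for all $\theta\in V_0$.

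Lift the bases provided by (b) to vectors $v_i\in V$ and $\xi_1,\dots,\xi_D\in W$. Identify the coset with $\Sigma^D$ by sending $\omega$ to the point $z$ with $z_u(t)=\omega(t\xi_u)$. The element $t\mapsto\omega(ta_jv_i)$ of $\Sigma$ is then $\ell_{ij}\cdot z$ plus a constant determined by $\omega_0$. By Proposition~\ref{solve}, there are $\omega_1,\dots,\omega_k\in S$, all extending $\omega_0$, such that
\begin{equation}\label{formal}
\sum_j\omega_j(a_j\theta)=0
\end{equation}
whenever $\theta\in\Q v_i$ for some $i$. For $\theta\in V_0$ the left-hand side is $\omega_0(s\theta)=0$. So (\ref{formal}) holds for all $\theta\in V$.

Fix $j$, and place mass $1/n$ at the point $(a_j\theta_lx/P)_{l\le M}\in\T^M$ for each $x\in A'$. Comparing Fourier coefficients, these measures converge weakly along $\UU$ to the image of $\nu'$ under $\omega\mapsto(\omega(a_j\theta_l))_{l\le M}$. As $\omega_j\in S$, for $\UU$-almost all indices there is an $x_j\in A'$ with
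$$\|a_j\theta_lx_j/P-\omega_j(a_j\theta_l)\|<1/(kM)\qquad\text{for all }l.$$
Summing over $j$ and using (\ref{formal}), we contradict Lemma~\ref{removal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modular}(ii)]
Enumerate the non-zero polynomials in $\Z[X_1,\dots,X_k]$. If the statement is false, then for each $m$ there are $p$ and $a$ with $\mu_a(\F_p)>(k^{-k}+\eps)p$ such that none of the first $m$ polynomials vanishes at $a$. The list includes the constants, so $p\to\infty$. Take $n=P=p$. These triples are eventually $9$-spread, and $a_1,\dots,a_k$ are algebraically independent in $K$. Thus $K$ is a torsion-free $\Q[X_1,\dots,X_k]$-module, with $X_j$ acting as $a_j$. By Lemma~\ref{monomial}(i), Proposition~\ref{limit} applies with $r=k$ and $V_0=W_0=0$. This is a contradiction.
\end{proof}

\subsection{Choosing the coefficients}
From now on $r=k-1$. Over the integers we must make intervals and small moduli useless, so $s$ should be relatively small and highly divisible. Any one polynomial relation $f(a)=0$ holds modulo $f(a)$, and we cannot prevent this. We can, however, prevent two unrelated ones from holding to the same large modulus.

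Fix algebraically independent reals $\tau_1,\dots,\tau_r\in(0,1/k)$. Call $(f_1,\dots,f_k)$ a \emph{test tuple} if each $f_i$ is a non-zero polynomial in $\Z[X_1,\dots,X_k]$ which does not involve $X_i$.

\begin{lemma}\label{coeff}
There is a sequence of pairs $(a,H)\in\Z^k\times\mathbb N$ with $s>0$ such that:
\begin{enumerate}[(i)]
\item $s/H\to0$, and $a_j/H\to\tau_j$ for $j\leq r$;
\item every positive integer eventually divides $s$;
\item for every test tuple, $\gcd(f_1(a),\dots,f_k(a))$ is eventually non-zero and bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate the non-zero polynomials of $\Z[X_1,\dots,X_r]$ as $g_1,g_2,\dots$. For each prime $p$, take the largest $t\leq p$ such that $g_1\cdots g_t$ is non-zero at some point of $\F_p^r$. Lift this point to a vector $\alpha_p$ of $p$-adic integers at which no $g_i$ vanishes; this is possible since zero sets have measure zero. As $t\to\infty$ with $p$, the product $N(g):=\prod_pp^{v_p(g(\alpha_p))}$ is finite for each non-zero $g$.

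The polynomials in a test tuple have no common non-constant factor. So some integer linear combination $f$ of them is coprime to $f_k$ over $\Q$. For all but finitely many integers $s$, the polynomial
$$f^{(s)}:=f(X_1,\dots,X_r,s-X_1-\dots-X_r)$$
is also coprime to $f_k$. Indeed, modulo each irreducible factor of $f_k$ it is a non-zero polynomial in $s$ over an integral domain.

Enumerate the test tuples. To construct the $m$th pair we consider the first $m$ of them. Choose a positive multiple $s$ of $m!$ such that $f^{(s)}$ and $f_k$ are coprime for each of these tuples. Two coprime polynomials have $O(p^{r-2})$ common zeros in $\F_p^r$. So we can choose an integer $Q$ such that the proportions of common zeros, summed over the $m$ tuples and all $p>Q$, total at most $1/2$. We also take $Q$ larger than each of the $m$ numbers $N(f_k)$.

Consider the vectors $(a_1,\dots,a_r)$ with $|a_j/H-\tau_j|\leq1/m$ for all $j$ which are congruent to $\alpha_p$ modulo $p^Q$ for all $p\leq Q$. As $H\to\infty$, their number is asymptotic to a positive multiple of $H^r$. Discard a vector if, for one of the tuples, some prime $p>Q$ divides the values of both $f^{(s)}$ and $f_k$. For fixed $R$, the primes in $(Q,R]$ remove a proportion at most $1/2+o(1)$. By Theorem~\ref{sieve}, if $R$ is large then the larger primes remove a proportion at most $1/4+o(1)$. So for some $H\geq ms$ a vector survives. Put $a_k:=s-a_1-\dots-a_r$.

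For each of the $m$ tuples, $\gcd(f_1(a),\dots,f_k(a))$ has no prime factor above $Q$. Also $v_p(f_k(a))=v_p(f_k(\alpha_p))$ for $p\leq Q$. Hence the gcd divides $N(f_k)$, which does not depend on $m$.
\end{proof}

\subsection{The upper bound for the integers}
\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Take the sequence from Lemma~\ref{coeff}. After dropping finitely many terms, each $|a_j|/H$ lies between a positive constant and $1$. Suppose that (ii) fails for some $\eps>0$. Then for the $m$th equation we can find $n\geq H^m$ and a solution-free $A\subseteq[n]$ with $|A|>(r^{-r}+\eps)n$. Choose a prime $P$ with $2kHn<P\leq4kHn$. Then $A$ has no solution modulo $P$ either.

For $i\neq j$, there is a test tuple consisting of copies of $X_i$ and $X_j$, so $\gcd(a_i,a_j)$ is bounded. If $|x|,|y|\leq n$ and $a_ix\equiv a_jy\pmod P$, then $a_ix=a_jy$. This has $O(n/H)=O(n^2/P)$ solutions. So the triples $(a,n,P)$ are $C$-spread for a fixed $C$. To reach a contradiction it remains to verify the hypotheses of Proposition~\ref{limit}.

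Let $K_*\subseteq K$ be the subring of elements represented by sequences of rationals with a fixed denominator and of size $H^{O(1)}$. Since $P\geq H^m$, such a representation is unique up to equality $\UU$-almost everywhere. Below, `bounded' means bounded on a set of indices in $\UU$. Let $V_0:=\Q$, which is the set of bounded elements of $K_*$. Let $W_0$ be the set of $\xi\in K_*$ for which $\xi/H$ is bounded. Clearly $a_jV_0\subseteq W_0$.

If $\xi\notin W_0$, then its residues of least absolute value satisfy $|\xi|/H\to\infty$ along $\UU$. Thus $|\Phi_{[n]}(\xi)|\leq\lim_\UU P/(2n|\xi|)=0$. If $\theta\in\Q$, then $s\theta$ is eventually an integer of size $o(H)$, and so $\Phi_{[n]}(s\theta)=1$. This proves (a).

For (b), let $R_i:=\Q[X_j:j\neq i]$ and
$$T_i:=\{\xi\in K:f(a)\xi\in K_*\text{ for some non-zero }f\in R_i\}.$$
Put $K_0:=K$ and $K_i:=T_1\cap\dots\cap T_i$. These are subspaces containing $K_*$ and closed under multiplication by every $a_j$. By the definition of $T_i$, the quotient $K_{i-1}/K_i$ is a torsion-free $R_i$-module.

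We claim that $K_k=K_*$. If $\xi\in K_k$, then there is a test tuple with $f_i(a)\xi\in K_*$ for all $i$. By Lemma~\ref{coeff}(iii), the gcd of the $f_i(a)$ equals a fixed positive integer $d$ for $\UU$-almost all indices. We can write $d=\sum c_if_i(a)$ with integers $c_i$ of size $H^{O(1)}$. Hence $d\xi\in K_*$, and the claim follows.

Let $V$ and $W$ be as in (b), and filter them by their intersections with the $K_i$. For each $i\in[k]$, the induced maps
$$(V\cap K_{i-1})/(V\cap K_i)\to(W\cap K_{i-1})/(W\cap K_i)$$
are $r$-triangular by Lemma~\ref{monomial}(i). By Lemma~\ref{monomial}(ii), it remains to consider the maps
\begin{equation}\label{bottom}
(V\cap K_*)/V_0\to(W\cap K_*)/(W\cap W_0).
\end{equation}
Let $Y$ be the space of real sequences modulo bounded ones. Make it an $R_k$-module by letting $X_j$ act as $a_j/H$. It is torsion-free, because $f(a/H)\to f(\tau_1,\dots,\tau_r)\neq0$ for every non-zero $f\in R_k$. The left-hand side of (\ref{bottom}) embeds in $Y$ by $\theta\mapsto\theta$, and the right-hand side embeds by $\xi\mapsto\xi/H$. Under these embeddings, multiplication by $a_j$ becomes multiplication by $X_j$ for $j\leq r$. So Lemma~\ref{monomial}(i) applies once more, and (b) holds.
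\end{proof}

\section{Concluding remarks}
Our proof of Proposition~\ref{down} needs $r$ to be very large, and we have not tried to optimise $k_0$. The proposition is false for $r=2$, but we know of no counterexample with $r\geq3$. It would be interesting to decide whether $d_k=(k-1)^{-(k-1)}$ for every $k\geq4$.

One may also allow equations $\sum a_jx_j=b$ with $(s,b)\neq(0,0)$. In Fact~\ref{avg}, take $J=[k]$ and $S_j=(0,1/k)$, choose $\theta\in\T$ uniformly, and impose $\sum y_j=-b\theta$ instead. The resulting set is solution-free, and it contains each $x$ with $sx\neq b$ with probability $k^{-k}$. Together with Theorem~\ref{main}, this shows that for $k\ge k_0$ the best constant for this wider class lies between $k^{-k}$ and $(k-1)^{-(k-1)}$. These bounds differ by a factor of order $k$, and we do not know the exact value.

\begin{thebibliography}{99}
\bibitem{BHKLS} A. Baltz, P. Hegarty, J. Knape, U. Larsson and T. Schoen, The structure of maximum subsets of $\{1,\dots,n\}$ with no solutions to $a+b=kc$, \emph{Electron. J. Combin.} 12 (2005).
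\bibitem{BL} B. Bollob\'as and I. Leader, Sums in the grid, \emph{Discrete Math.} 162 (1996).
\bibitem{CL} D. Conlon and J. Lim, Sums of transcendental dilates, \emph{Bull. London Math. Soc.} 55 (2023).
\bibitem{Eb} S. Eberhard, The abelian arithmetic regularity lemma, arXiv:1606.09303.
\bibitem{Ek} T. Ekedahl, An infinite version of the Chinese remainder theorem, \emph{Comment. Math. Univ. St. Paul.} 40 (1991).
\bibitem{Gr} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} 15 (2005).
\bibitem{GT} B. Green and T. Tao, An arithmetic regularity lemma, an associated counting lemma, and applications, in \emph{An Irregular Mind}, Bolyai Soc. Math. Stud. 21 (2010).
\bibitem{HT1} R. Hancock and A. Treglown, On solution-free sets of integers, arXiv:1607.08399.
\bibitem{HT2} R. Hancock and A. Treglown, On solution-free sets of integers II, arXiv:1611.08498.
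\bibitem{He} P. Hegarty, Extremal subsets of $\{1,\dots,n\}$ avoiding solutions to linear equations in three variables, arXiv:0706.2782.
\bibitem{Kn} M. Kneser, Summenmengen in lokalkompakten abelschen Gruppen, \emph{Math. Z.} 66 (1956).
\bibitem{KL} S. Konyagin and I. \L aba, Distance sets of well-distributed planar sets for polygonal norms, \emph{Israel J. Math.} 152 (2006).
\bibitem{PS} B. Poonen and M. Stoll, The Cassels--Tate pairing on polarized abelian varieties, \emph{Ann. of Math.} 150 (1999).
\bibitem{R1} I. Z. Ruzsa, Solving a linear equation in a set of integers I, \emph{Acta Arith.} 65 (1993).
\bibitem{R2} I. Z. Ruzsa, Solving a linear equation in a set of integers II, \emph{Acta Arith.} 72 (1995).
\bibitem{Sch} T. Schoen, Linear equations in $\Z_p$, \emph{Bull. London Math. Soc.} 37 (2005).
\end{thebibliography}

\end{document}
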